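\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cut}{\mathord{\upharpoonright}}
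\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\htte}{ht}
\DeclareMathOperator{\Span}{span}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}
\title[Banach spaces with norming M-bases]{A characterisation of Banach spaces\\with norming Markushevich bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the Banach spaces that have a norming Markushevich basis (M-basis). A weakly compactly generated, or merely weakly Lindel\"of determined, space has one if and only if some bounded convex body is the set of minimisers of a Fr\'echet differentiable convex function, if and only if it embeds in $\ell_\infty(Y)$ for an Asplund space $Y$. In this class, having a $1$-norming M-basis is a topological property of the dual ball. For arbitrary Banach spaces, we extend the classical description of spaces with a shrinking M-basis from the pair $(X,X^*)$ to all norming dual pairs. Next, we show that the best norming constant available under every renorming of a space is $1$, $1/3$, or $0$, and we identify the three corresponding classes. Finally, we compute the best norming constant of $C(T)$ for every compact tree $T$. In particular, $C(T)$ has no norming M-basis when $T$ is the dyadic tree of height $\omega^2+1$, which answers a question of Russo and Somaglia.
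\end{abstract}
\maketitle

\section{Introduction}
A \emph{Markushevich basis} (M-basis) of a Banach space $X$ is a biorthogonal system $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ whose vectors span a dense subspace of $X$ and whose functionals separate points. How much such a system says about $X$ depends on the size of $\Span\{\p_\gamma\}_{\gamma\in\Gamma}$. The M-basis is \emph{shrinking} when this span is norm dense in $X^*$. It is \emph{$\lambda$-norming}, where $0<\lambda\leq1$, when
$$\lambda\|x\|\leq\sup\big\{|\langle\p,x\rangle|\colon \p\in\Span\{\p_\gamma\}_{\gamma\in\Gamma},\ \|\p\|\leq1\big\}\qquad(x\in X),$$
and \emph{norming} when this holds for some $\lambda$. The spaces with a shrinking M-basis are well understood: they are the spaces that are both weakly compactly generated (WCG) and Asplund. Moreover, a weakly Lindel\"of determined (WLD) space belongs to this class exactly when it has an equivalent Fr\'echet differentiable norm; see \cite{JZsmooth, Fabian} and \cite[Theorem 6.3]{HMVZ}.

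No description of this kind has been available for norming M-bases, and the two classical attempts to tie them to weak compactness have failed. John and Zizler \cite{JZ} asked whether every WCG space has a norming M-basis; H\'ajek \cite{Hajek} found a counterexample. Godefroy asked whether an Asplund space with a norming M-basis is WCG; a counterexample was built by H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'c \cite{HRST}. As for obstructions, Alexandrov and Plichko \cite{AP} showed that $C([0,\omega_1])$ has no norming M-basis. Russo and Somaglia \cite{RS} proved that it does not even embed in a space with one, deduced the same for $C(T)$ when $T$ is a compact tree of height greater than $\omega_1$, and asked what happens for the remaining trees. Behind all this work lies the following question, which the survey \cite{HR} names as one of the main open problems of the area.

\begin{problem}\label{pb: main} Which class of Banach spaces is characterised by the existence of a norming M-basis?
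\end{problem}

The purpose of this paper is to give an answer. It takes its simplest form for WLD spaces, hence in particular in the setting of the John--Zizler problem. We write $\argmin f$ for the set of minimisers of a function $f$ and $\ell_\infty(Y)$ for the space of bounded sequences in $Y$.

\begin{mainth}\label{mth: WLD} For a WLD Banach space $X$ and $0<\lambda\leq1$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ has a $\lambda$-norming M-basis;
\item there is a Fr\'echet differentiable convex function $f\colon X\to\R$ with
\begin{equation}\label{eq: argmin}
B_X\subseteq\argmin f\subseteq\lambda^{-1}B_X;
\end{equation}
\item there are an Asplund space $Y$ and an operator $J\colon X\to\ell_\infty(Y)$ such that $\lambda\|x\|\leq\|Jx\|\leq\|x\|$ for all $x\in X$;
\item there is a sequence of scattered compact subsets of $(B_{X^*},w^*)$ such that the closure of their union contains $\lambda B_{X^*}$.
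\end{enumerate}
\end{mainth}

Condition (ii) is the counterpart of the Fr\'echet differentiable norm in the shrinking case. The difference is that $f$ need not be coercive, so its existence does not force $X$ to be Asplund. Condition (iii) unites the two classical sources of norming M-bases, namely separable spaces (take $Y=\R$) and WCG Asplund spaces (take $Y=X$). By (iv), whether a WLD space has a $1$-norming M-basis depends only on the homeomorphism type of its dual ball.

Outside the WLD class one more requirement is unavoidable, as the Asplund space $C([0,\omega_1])$ shows. To state the general result, let $F$ be a closed subspace of a dual space $E^*$. We say that $F$ is \emph{compactly generated over $E$} if it is the norm closed linear span of a $w^*$-compact set. We say that $F$ is \emph{Asplund over $E$} if $\{\p\cut_Z\colon\p\in F\}$ is norm separable for every separable subspace $Z$ of $E$. If $D$ is a closed norming subspace of $X^*$, then $X$ is in turn a closed subspace of $D^*$, so both notions can be applied in either direction.

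\begin{mainth}\label{mth: general} For every Banach space $X$ and $0<\lambda\leq1$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ has a $\lambda$-norming M-basis;
\item there are a Fr\'echet differentiable convex function $f\colon X\to\R$ satisfying \eqref{eq: argmin} and a linearly dense subset of $X$ on which every $f'(x)$ has countable support;
\item there is a closed $\lambda$-norming subspace $D$ of $X^*$ such that each of the spaces $X$ and $D$ is compactly generated and Asplund over the other.
\end{enumerate}
Moreover, the subspaces $D$ as in {\upshape(iii)} are exactly the closed linear spans of the functionals of $\lambda$-norming M-bases.
\end{mainth}

For $D=X^*$ the last assertion is the classical theorem on shrinking M-bases. Thus the link between norming M-bases, weak compactness, and the Asplund property does exist, but it concerns the pair $(X,D)$.

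Theorems \ref{mth: WLD} and \ref{mth: general} are proved in Section \ref{sec: char}, by means of a decomposition of dual pairs given in Section \ref{sec: generators}. The transfinite scheme is classical. It combines the projectional generators of Orihuela and Valdivia \cite{OV} with a relative form of the Asplund generators of C\'uth and Fabian \cite{CF}; see also \cite{Fabian, Valdivia91}. The main point is that Ekeland's principle supplies such a generator for the span of the gradients of any smooth convex function. The closest earlier result we know is due to Vanderwerff, Whitfield, and Zizler \cite{VWZ} (see also \cite{HR}): $\lambda$-norming M-bases pass to WLD subspaces. We recover it, together with a non-linear version, in Corollary \ref{cor: heredity}.

In Section \ref{sec: renorm} we ask when norming M-bases survive all renormings. Kalenda \cite{Kalenda} proved that a space has a countably $1$-norming M-basis under every equivalent norm if and only if it is WLD. It is also known that some WCG spaces have no $1$-norming M-basis in a suitable norm \cite{Valdivia94, VWZ}. The complete picture is as follows.

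\begin{mainth}\label{mth: renorm} Let $X$ be a Banach space.
\begin{enumerate}[\upshape(i)]
\item If $X$ is separable or has a shrinking M-basis, then it has a $1$-norming M-basis under every equivalent norm.
\item If $X$ is the direct sum of a separable space with non-separable dual and a non-separable space with a shrinking M-basis, then it has a $\frac13$-norming M-basis under every equivalent norm. For no such $X$ can $\frac13$ be increased.
\item In all other cases, for every $\lambda>0$ there is an equivalent norm under which $X$ has no $\lambda$-norming M-basis.
\end{enumerate}
\end{mainth}

Clause (i) is classical and is included for completeness. Notice that a space with a $\lambda$-norming M-basis under every equivalent norm, for one fixed $\lambda>0$, must be WCG. So Godefroy's conclusion holds under this uniform hypothesis, even without the Asplund assumption. The theorem also yields many counterexamples to the John--Zizler problem, including one with the Radon--Nikod\'ym property and without copies of $\ell_1$ (Corollary \ref{cor: RNP}).

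Section \ref{sec: trees} settles the case of compact trees with the coarse wedge topology. We attach to each such tree an order-theoretic index $n(T)\in\{0,1,2,\dots,\infty\}$ (Definition \ref{def: index}) and prove the following.

\begin{mainth}\label{mth: trees} Let $T$ be a compact tree and $0<\lambda\leq 1$. Then $C(T)$ has a $\lambda$-norming M-basis if and only if
$$\lambda\leq\frac1{2n(T)+1}.$$
If $n(T)=\infty$, then $C(T)$ embeds in no Banach space with a norming M-basis.
\end{mainth}

Every value of the index occurs among trees of countable height (Example \ref{ex: dyadic}). In particular, \cite[Problem 5.16]{RS} has a negative answer.

\section{Preliminaries}\label{sec: prelim}
Banach spaces are real. A set \emph{generates} a Banach space if its linear span is norm dense. For a linear subspace $D$ of $X^*$ put
$$\|x\|_D\coloneqq\sup\{|\langle\p,x\rangle|\colon\p\in D\cap B_{X^*}\}.$$
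The subspace $D$ is \emph{$\lambda$-norming} if $\|\cdot\|_D\geq\lambda\|\cdot\|$; by the Hahn--Banach theorem, this means that the $w^*$-closure of $D\cap B_{X^*}$ contains $\lambda B_{X^*}$. A subspace is $\lambda$-norming if and only if its norm closure is. All our upper bounds for norming constants come from the following immediate observation: if $D$ is $\lambda$-norming, then
\begin{equation}\label{eq: test}
z\in\overline{cB_X}^{\,\sigma(X,D)}\quad\implies\quad\lambda\|z\|\leq c.
\end{equation}

If $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ is an M-basis, scaled so that $\|\p_\gamma\|=1$, then
\begin{equation}\label{eq: c0}
\Theta x\coloneqq(\langle\p_\gamma,x\rangle)_{\gamma\in\Gamma}
\end{equation}
defines an operator $\Theta\colon X\to c_0(\Gamma)$. Hence $\{\p_\gamma\}_{\gamma\in\Gamma}\cup\{0\}$ is $w^*$-compact and scattered, and each separable subspace of $X$ is annihilated by all but countably many $\p_\gamma$. We use Markushevich's theorem in the following form (see \cite[Section 2]{HR}): if $X$ is separable and $D$ is a closed separable subspace of $X^*$ that separates points, then $X$ has an M-basis whose functionals generate $D$.

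A space $X$ is \emph{WLD} if it is generated by a set on which every $\p\in X^*$ has countable support. This class contains the WCG spaces and is stable under subspaces and quotients \cite[Chapter 5]{HMVZ}. A space is \emph{Asplund} if its separable subspaces have separable duals. Quotients and $c_0$-sums of Asplund spaces are Asplund, and so is $C(K)$ for every scattered compact $K$. We need two theorems from this circle of ideas.

\begin{theorem}[Namioka, \cite{Namioka}]\label{th: Namioka} Let $L\subseteq E^*$ be a $w^*$-compact set whose restriction to every separable subspace of $E$ is norm separable. Then each non-empty subset of $L$ has non-empty relatively $w^*$-open subsets of arbitrarily small norm diameter.
\end{theorem}

\begin{theorem}[Stegall, \cite{Stegall}]\label{th: Stegall} Let $Z$ be a separable Banach space with non-separable dual and let $\eta>0$. There are vectors $x_t\in(1+\eta)B_Z$ $(t\in2^{<\omega})$ and functionals $\psi_b\in B_{Z^*}$ $(b\in2^\omega)$ such that $\langle\psi_b,x_t\rangle$ is within $\eta$ of $1$ if $t\subseteq b$, and within $\eta$ of $0$ otherwise.
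\end{theorem}

The derivative of a Fr\'echet differentiable convex function is norm-to-norm continuous. By Ekeland's variational principle, a Fr\'echet differentiable function that is bounded below on a Banach space has derivatives of arbitrarily small norm. Both facts can be found in \cite{Phelps}. Every space with a shrinking M-basis, in particular $c_0(\Gamma)$, has an equivalent norm whose dual norm is locally uniformly rotund (LUR); see \cite{DGZ, HMVZ}. We use such norms through the next standard fact.

\begin{fact}\label{fact: distance} Assume that the dual norm of $Y$ is LUR and let $C\subseteq Y$ be non-empty, closed, and convex. Then the convex function $\dist(\cdot,C)^2$ is Fr\'echet differentiable.
\end{fact}
\begin{proof} Put $d\coloneqq\dist(\cdot,C)$. At points of $C$ the derivative of $d^2$ exists and is zero. For every $y$, the number $d(y)$ is the maximum over $B_{Y^*}$ of the concave, positively homogeneous function $h_y(\psi)\coloneqq\langle\psi,y\rangle-\sup_C\psi$. Let $y\notin C$ and $y_n\to y$, and let $\psi,\psi_n$ be corresponding maximisers. Then $h_y(\psi_n)\to d(y)>0$ and
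$$d(y)\|\psi+\psi_n\|\geq h_y(\psi+\psi_n)\geq h_y(\psi)+h_y(\psi_n)\to2d(y).$$
So $\psi_n\to\psi$ in norm. Since $0\leq d(y_n)-d(y)-\langle\psi,y_n-y\rangle\leq\langle\psi_n-\psi,y_n-y\rangle$, the function $d$ is Fr\'echet differentiable at $y$.
\end{proof}

\section{Generators and decompositions of dual pairs}\label{sec: generators}
In this section we isolate a property of a subspace of a dual space that follows from each hypothesis in Theorems \ref{mth: WLD} and \ref{mth: general}. We then show that a norming dual pair with this property on both sides comes from an M-basis.

\begin{definition}\label{def: generator} Let $F$ be a closed subspace of $E^*$ and let $\Phi$ assign a countable set $\Phi(S)\subseteq F$ to each finite set $S\subseteq E$. For $A\subseteq E$ put $\Phi[A]\coloneqq\bigcup\{\Phi(S)\colon S\subseteq A\text{ finite}\}$. We call $\Phi$ a \emph{generator of $F$ over $E$} if, for every $\Q$-linear subspace $A$ of $E$ and every $\p\in F$,
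\begin{equation}\label{eq: generator}
\inf\big\{\|(\p-\psi)\cut_{\overline A}\|\colon\psi\in\Span\Phi[A]\big\}=0.
\end{equation}
\end{definition}

This notion is unaffected by equivalent renormings. For a fixed $A$, the functionals that satisfy \eqref{eq: generator} form a closed linear subspace. So it suffices to check the condition on a set that generates $F$.

\begin{lemma}\label{lem: sources} A closed subspace $F$ of $E^*$ has a generator over $E$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $F$ is generated by a set $H$ such that $\{\p\in H\colon\langle\p,x\rangle\neq0\}$ is countable for every $x\in E$;
\item $F$ is generated by $f'(E)$, where $f\colon E\to\R$ is convex and Fr\'echet differentiable;
\item $F$ is compactly generated and Asplund over $E$.
\end{enumerate}
\end{lemma}
\begin{proof} Throughout, $A$ is a $\Q$-linear subspace of $E$.

(a) Let $\Phi(S)$ consist of the elements of $H$ that do not vanish identically on $S$. Each $\p\in H$ either belongs to $\Phi[A]$ or vanishes on $\overline A$.

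(b) Put $\Phi(S)\coloneqq f'(S)$ and let $\p=f'(z)$, where $z\in E$ is arbitrary. By convexity, $f-\p$ is bounded below on $E$, hence on the Banach space $\overline A$. Given $\e>0$, Ekeland's principle provides $y\in\overline A$ with $\|(f'(y)-\p)\cut_{\overline A}\|<\e$. As $f'$ is continuous, we can take $y\in A$.

(c) Let $L$ be a $w^*$-compact set that generates $F$, and fix $\e>0$. For a $w^*$-closed set $H\subseteq L$, let $H'$ be obtained by removing from $H$ all its relatively $w^*$-open subsets of diameter at most $\e$. Iterate this operation, taking intersections at limit stages. The derived sets $H^{(\alpha)}$ are monotone in $H$, and they are eventually empty by Theorem \ref{th: Namioka}. If $H\neq\emptyset$, compactness gives a last ordinal $\rho=\rho_\e(H)$ with $H^{(\rho)}\neq\emptyset$. The compact set $H^{(\rho)}$ is covered by relatively open sets of diameter at most $\e$, so it has a finite $\e$-net $N_\e(H)\subseteq L$.

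By a \emph{box} over a finite set $S\subseteq E$ we mean a non-empty set of the form
$$\{\psi\in L\colon p_x\leq\langle\psi,x\rangle\leq q_x\text{ for all }x\in S\},\qquad p_x,q_x\in\Q.$$
Let $\Phi(S)$ be the union of the sets $N_{1/n}(H)$, where $n\in\N$ and $H$ is a box over $S$.

Now fix $\p\in L$ and $\e=1/n$. Let $\mathcal H$ be the family of the boxes over finite subsets of $A$ that contain $\p$; it is closed under finite intersections. Choose $H\in\mathcal H$ for which $\rho\coloneqq\rho_\e(H)$ is least. For every $H_1\in\mathcal H$ we then have
$$\emptyset\neq(H\cap H_1)^{(\rho)}\subseteq H^{(\rho)}\cap H_1.$$
By compactness, some $\psi\in H^{(\rho)}$ belongs to every member of $\mathcal H$. This $\psi$ agrees with $\p$ on $A$, and it is within $\e$ of an element of $N_\e(H)\subseteq\Phi[A]$. Thus \eqref{eq: generator} holds.
\end{proof}

Given subsets $A$ and $B$ of two spaces in duality, we say that $B$ \emph{norms} $A$ if $\|a\|=\sup\{|\langle b,a\rangle|\colon b\in B,\ \|b\|\leq1\}$ for all $a\in A$.

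\begin{lemma}\label{lem: projection} Let $D$ be a closed $1$-norming subspace of $X^*$ and let $\Psi$ be a generator of $X$ over $D$. Let $A\subseteq X$ and $B\subseteq D$ be $\Q$-linear subspaces such that $\Psi[B]\subseteq A$ and $B$ norms $A$. Then there is a projection $P$ on $X$ with $\|P\|\leq 1$, range $\overline A$, and kernel $B_\perp$.
\end{lemma}
\begin{proof} The restriction map $\overline A\to(\overline B)^*$ is an isometry, so its range is closed. This range contains the restrictions of the elements of $\Psi[B]$; by \eqref{eq: generator}, it contains the restriction of every $x\in X$. Let $Px$ be the unique element of $\overline A$ that agrees with $x$ on $B$. Then $\|Px\|=\|x\cut_{\overline B}\|\leq\|x\|$.
\end{proof}

\begin{remark}\label{rmk: WLD projections} The lemma contains a well-known property of WLD spaces that we shall need in Section \ref{sec: renorm}. A WLD space $X$ has a generator over $X^*$, by Lemma \ref{lem: sources}(a). Any countable sets $A_0\subseteq X$ and $B_0\subseteq X^*$ can be enlarged, in $\omega$ steps, to countable sets $A,B$ as above. Hence there is a projection $P$ with separable range and $\|P\|\leq1$ such that $P$ fixes $A_0$ and $P^*$ fixes $B_0$. Given countably many projections $P_n$ with separable ranges, we can also require that $PP_n=P_nP=P_n$, because each $P_n^*X^*$ is $w^*$-separable.
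\end{remark}

\begin{theorem}\label{th: pair} Let $D$ be a closed norming subspace of $X^*$. If each of the spaces $X$ and $D$ has a generator over the other, then $X$ has an M-basis whose functionals generate $D$.
\end{theorem}
\begin{proof} Let $\Phi$ be a generator of $D$ over $X$ and $\Psi$ a generator of $X$ over $D$. After renorming $X$ by $\|\cdot\|_D$, each of the two spaces is a closed $1$-norming subspace of the dual of the other. We argue by induction on $\kappa\coloneqq\dens X$. If $X$ is separable, then \eqref{eq: generator}, applied to a countable dense $A$, shows that $D$ is separable, and Markushevich's theorem applies.

Let $\kappa$ be uncountable. Call a pair $(A,B)$ of $\Q$-linear subspaces $A\subseteq X$ and $B\subseteq D$ \emph{stable} if $\Phi[A]\subseteq B$, $\Psi[B]\subseteq A$, and each of $A,B$ norms the other. Increasing unions of stable pairs are stable. Moreover, for an infinite cardinal $\tau$, any two sets of cardinality at most $\tau$ can be enlarged, in $\omega$ steps, to a stable pair of sets of cardinality at most $\tau$. So there is an increasing sequence $(A_\alpha,B_\alpha)_{1\leq\alpha\leq\kappa}$ of stable pairs, with unions at limit stages, such that $|A_\alpha|,|B_\alpha|\leq\max\{|\alpha|,\omega\}$ and $A_\kappa$ is dense in $X$.

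We apply Lemma \ref{lem: projection} in both directions. It gives a projection $P_\alpha$ of $X$ onto $\overline{A_\alpha}$ along $(B_\alpha)_\perp$, and a projection $Q_\alpha$ of $D$ onto $\overline{B_\alpha}$ along $D\cap A_\alpha^\perp$. For $x\in X$ and $\p\in D$,
$$\langle\p,P_\alpha x\rangle=\langle Q_\alpha\p,P_\alpha x\rangle=\langle Q_\alpha\p,x\rangle,$$
so $Q_\alpha=P_\alpha^*\cut_D$. In particular, $P_\kappa$ and $Q_\kappa$ are identity operators. Put $P_0\coloneqq0$. The ranges of the $P_\alpha$ increase and their kernels decrease. Hence $R_\alpha\coloneqq P_{\alpha+1}-P_\alpha$ $(\alpha<\kappa)$ are projections with $R_\alpha R_\beta=0$ for $\alpha\neq\beta$, and $R_\alpha^*D\subseteq D$. Since we took unions at limit stages, transfinite induction gives
\begin{equation}\label{eq: spans}
X=\overline{\Span}\bigcup_{\alpha<\kappa}R_\alpha X\qquad\text{and}\qquad D=\overline{\Span}\bigcup_{\alpha<\kappa}R_\alpha^*D,
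\end{equation}
where both closures are in norm.

Fix $\alpha<\kappa$ and write $R\coloneqq R_\alpha$, $Y\coloneqq RX$; then $\dens Y<\kappa$. For $\p\in D$, the functionals $\p$ and $R^*\p$ agree on $Y$, and $\|R^*\p\|\leq2\|\p\cut_Y\|$. So restriction to $Y$ identifies $R^*D$ isomorphically with a closed norming subspace of $Y^*$. The map $S\mapsto R^*\Phi(S)$ is a generator of $R^*D$ over $Y$. Likewise, $S\mapsto R\Psi(S)$ is a generator of $Y$ over $R^*D$, because $x$ and $Rx$ agree on $R^*D$. By the inductive hypothesis, there is a biorthogonal system whose vectors generate $R_\alpha X$ and whose functionals generate $R_\alpha^*D$.

The union of these systems is biorthogonal, since $R_\alpha R_\beta=0$ for $\alpha\neq\beta$. By \eqref{eq: spans}, it is the required M-basis.
\end{proof}

\section{Smooth convex functions, Asplund spaces, and norming M-bases}\label{sec: char}
We now prove the two characterisations, starting with the general one. Afterwards we record some permanence properties and comment on the hypotheses.

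\begin{proof}[Proof of Theorem \ref{mth: general}]
(i)$\implies$(ii): Let $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ be a $\lambda$-norming M-basis with $\|\p_\gamma\|=1$ and let $\Theta$ be as in \eqref{eq: c0}. Equip $c_0(\Gamma)$ with an equivalent norm whose dual is LUR, and put
$$f(x)\coloneqq\dist\big(\Theta x,\overline{\Theta(B_X)}\big)^2.$$
By Fact \ref{fact: distance}, $f$ is convex and Fr\'echet differentiable. It is non-negative and vanishes on $B_X$. If $f(x)=0$, then $x$ is in the closure of $B_X$ for the topology induced by $\Span\{\p_\gamma\}_{\gamma\in\Gamma}$, so $\lambda\|x\|\leq1$ by \eqref{eq: test}. This proves \eqref{eq: argmin}. Finally, every $f'(x)$ belongs to $\Theta^*(\ell_1(\Gamma))$, so it has countable support on $\{e_\gamma\}_{\gamma\in\Gamma}$.

(ii)$\implies$(i): We may assume that $\min f=0$. Let $D$ be the closed linear span of $f'(X)$. Suppose that $\|x\|>\lambda^{-1}$ and put $\p\coloneqq f'(x)$. For $y\in B_X$ we have $0=f(y)\geq f(x)+\langle\p,y-x\rangle$, whence
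$$\langle\p,x\rangle\geq f(x)+\|\p\|>\|\p\|.$$
Thus $\|x\|_D>1$, and by homogeneity $D$ is $\lambda$-norming. By Lemma \ref{lem: sources}(b), $D$ has a generator over $X$. Every element of $D$ has countable support on the given linearly dense set, so $X$ has a generator over $D$ by Lemma \ref{lem: sources}(a). Now apply Theorem \ref{th: pair}.

(i)$\implies$(iii): Let $D$ be the closed linear span of the functionals of a $\lambda$-norming M-basis $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$. By the remarks after \eqref{eq: c0}, $D$ is compactly generated and Asplund over $X$. The same remarks, applied to the M-basis $\{\p_\gamma;e_\gamma\}_{\gamma\in\Gamma}$ of $D$, show that $X$ is compactly generated and Asplund over $D$.

(iii)$\implies$(i): Lemma \ref{lem: sources}(c) and Theorem \ref{th: pair} give an M-basis whose functionals generate $D$; it is $\lambda$-norming because $D$ is. Together with the previous paragraph, this also proves the final assertion.
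\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: WLD}]
In a WLD space the support condition in Theorem \ref{mth: general}(ii) is automatic. Hence (i) and (ii) are equivalent.

(i)$\implies$(iv): Take a $\lambda$-norming M-basis with $\|\p_\gamma\|=1$ and let $L\coloneqq\{\p_\gamma\}_{\gamma\in\Gamma}\cup\{0\}$. For each finite sequence $q=(q_1,\dots,q_k)$ of rationals, put
$$L_q\coloneqq(q_1L+\dots+q_kL)\cap B_{X^*}.$$
This is a closed subset of a continuous image of $L^k$, so it is compact and scattered. The union of the countably many sets $L_q$ is norm dense in $B_{X^*}\cap\Span L$. Its $w^*$-closure therefore contains $\lambda B_{X^*}$.

(iv)$\implies$(iii): Let $(L_n)$ be the given sequence and let $Y$ be the $c_0$-sum of the Asplund spaces $C(L_n)$. Let the $n$-th coordinate of $Jx$ be the function $x\cut_{L_n}$, placed in the $n$-th summand of $Y$. Then $\|Jx\|$ is the supremum of $|\langle\cdot,x\rangle|$ over $\bigcup_nL_n$, which lies between $\lambda\|x\|$ and $\|x\|$.

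(iii)$\implies$(i): Write $J=(J_n)_{n\in\N}$, where $J_n\colon X\to Y$ and $\|J_n\|\leq1$. The set
$$L\coloneqq\bigcup_{n\in\N}2^{-n}J_n^*(B_{Y^*})$$
is $w^*$-compact. Its closed linear span $D$ is $\lambda$-norming, since $\|x\|_D\geq\|J_nx\|$ for all $n$. If $Z\subseteq X$ is separable, then each $\overline{J_nZ}$ has a separable dual, so the restriction of $D$ to $Z$ is separable. By Lemma \ref{lem: sources}(c), $D$ has a generator over $X$. As $X$ is WLD, it has a generator over $D$ by Lemma \ref{lem: sources}(a). Theorem \ref{th: pair} completes the proof.
\end{proof}

The implications from (i) to the other three conditions did not use that $X$ is WLD. This gives the first two parts of the next corollary, the first of which is the result from \cite{VWZ} quoted in the Introduction.

\begin{corollary}\label{cor: heredity} Let $X$ be a WLD Banach space.
\begin{enumerate}[\upshape(i)]
\item If $X$ is a subspace of a Banach space with a $\lambda$-norming M-basis, then $X$ has a $\lambda$-norming M-basis.
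\item If $(B_{X^*},w^*)$ is a continuous image of the dual ball of a Banach space with a $1$-norming M-basis, then $X$ has a $1$-norming M-basis.
\item If $X=C(K)$ and countably many closed scattered subsets of $K$ have dense union, then $X$ has a $1$-norming M-basis.
\end{enumerate}
\end{corollary}
\begin{proof} Condition (iii) of Theorem \ref{mth: WLD} passes to subspaces, and condition (iv) with $\lambda=1$ passes to continuous images. In the last case, the restrictions to the scattered subsets give an isometric embedding as in Theorem \ref{mth: WLD}(iii).
\end{proof}

\begin{remark} Fr\'echet differentiability cannot be weakened to G\^ateaux differentiability in Theorem \ref{mth: WLD}. Indeed, every WCG space has an equivalent G\^ateaux differentiable norm \cite{DGZ}, whose ball is the set of minimisers of $\max\{\|\cdot\|-1,0\}^2$. Nor can the support condition be dropped from Theorem \ref{mth: general}(ii): the space $C([0,\omega_1])$ has an equivalent Fr\'echet differentiable norm \cite[Section VII.5]{DGZ}, but no norming M-basis \cite{AP}.
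\end{remark}

\section{Norming M-bases under equivalent norms}\label{sec: renorm}
This section contains the proof of Theorem \ref{mth: renorm} and two of its consequences. The bad norms come from two constructions, according to whether the space is WLD or not. The first uses an abstract form of Alexandrov's staircase function, on which the arguments of \cite{AP} and \cite[Section 3]{RS} also rest.

\begin{proposition}\label{prop: not WLD} If $X$ is not WLD, then for every $\lambda>0$ there is an equivalent norm under which $X$ has no $\lambda$-norming M-basis.
\end{proposition}
\begin{proof} We may assume that $X$ has a norming M-basis $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$.

\begin{claim}\label{claim: ladder} There are bounded families $(x_\alpha)_{\alpha<\omega_1}$ in $X$ and $(\psi_\beta)_{\beta<\omega_1}$ in $X^*$ such that $\langle\psi_\beta,x_\alpha\rangle=1$ for $\alpha\leq\beta$ and $\langle\psi_\beta,x_\alpha\rangle=0$ for $\alpha>\beta$.
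\end{claim}
\begin{proof}[Proof of Claim \ref{claim: ladder}]\renewcommand\qedsymbol{$\square$}
Supports are taken with respect to $\{e_\gamma\}_{\gamma\in\Gamma}$. Since $X$ is not WLD, some $\p\in X^*$ has uncountable support. As the M-basis is norming, $\p$ is in the $w^*$-closure of a bounded set $W\subseteq\Span\{\p_\gamma\}_{\gamma\in\Gamma}$. Given a countable set $\Gamma_0\subseteq\Gamma$, take a sequence in $W$ that converges to $\p$ at each $e_\gamma$ with $\gamma\in\Gamma_0$. Any $w^*$-cluster point of this sequence has countable support and agrees with $\p$ at these vectors.

We can therefore choose recursively an index $\gamma_\alpha$ in the support of $\p$ and outside the supports of all $\psi_\beta$, $\beta<\alpha$, and then a countably supported $\psi_\alpha\in\overline W^{w^*}$ that agrees with $\p$ at $e_{\gamma_\beta}$ for all $\beta\leq\alpha$. Put $x_\alpha\coloneqq e_{\gamma_\alpha}/\langle\p,e_{\gamma_\alpha}\rangle$, and pass to an uncountable set of indices on which $\|x_\alpha\|$ is bounded.
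\end{proof}

Let $C\coloneqq\sup_\alpha\|x_\alpha\|$, fix $N\in\N$, and consider the equivalent norm
$$\nn{x}\coloneqq\max\Big\{\sup_{\beta<\omega_1}|\langle\psi_\beta,x\rangle|,\ \frac{\|x\|}{4NC}\Big\}.$$
Suppose that $\{z_i;\zeta_i\}$ is a $\lambda$-norming M-basis for this norm and put $D\coloneqq\Span\{\zeta_i\}$. Choose finite rational combinations $y_\alpha$ of the vectors $z_i$ with $\nn{y_\alpha-x_\alpha}\leq\frac1{4N}$. By the $\Delta$-system lemma, there are an uncountable set $I\subseteq\omega_1$ and a vector $w$ such that the vectors $y_\alpha-w$ $(\alpha\in I)$ involve pairwise disjoint sets of the $z_i$. Hence $y_\alpha\to w$ in $\sigma(X,D)$ along every injective sequence in $I$.

Pick $a_0<a_1<\dots<a_{2N}$ in $I$ such that each set $I_k\coloneqq I\cap(a_{k-1},a_k)$ is infinite. Let $\e_k\coloneqq1$ for $k\leq N$ and $\e_k\coloneqq-1$ for $k>N$. If $b_k\in I_k$, then $\langle\psi_\beta,x_{a_k}-x_{b_k}\rangle$ is $-1$ for $\beta\in[b_k,a_k)$ and $0$ otherwise. These intervals are disjoint, so
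$$\nn{\sum_{k=1}^{2N}\e_k(x_{a_k}-x_{b_k})}\leq1\qquad\text{and}\qquad\nn{\sum_{k=1}^{2N}\e_k(y_{a_k}-y_{b_k})}\leq2.$$
Let each $b_k$ run through an injective sequence in $I_k$. Since $\sum_k\e_k=0$, the second sum converges in $\sigma(X,D)$ to $z\coloneqq\sum_k\e_ky_{a_k}$. On the other hand, $\nn{z}\geq\langle\psi_{a_N},z\rangle\geq N-\frac12$. By \eqref{eq: test} we get $\lambda(N-\frac12)\leq2$, which fails for large $N$.
\end{proof}

In a WLD space the steps of the staircase have to come from elsewhere. We obtain each of them from a separable piece with non-separable dual. Below, $\omega_1$ many pieces are needed in general, but a single one is enough when $N=1$.

\begin{proposition}\label{prop: steps} Let $N\in\N$ and let $(R_\xi)_{\xi<\omega_1}$ be non-zero projections on $X$ with separable ranges, such that $\|R_\xi\|\leq2$ and $R_\xi R_\eta=0$ for $\xi\neq\eta$. Assume either that no $R_\xi X$ is Asplund, or that $N=1$ and $R_0X$ is not Asplund. Then for every $\lambda>\frac1{2N+1}$ there is an equivalent norm under which $X$ has no $\lambda$-norming M-basis.
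\end{proposition}
\begin{proof} Fix $m\in\N$ with $1+\frac{6N}m<\lambda(2N+1)$ and a set $\Omega\subseteq2^\omega$ of cardinality $\omega_1$. We choose the following objects, using a different projection $R_\xi$ for each item and each $r$:
\begin{itemize}
\item for $r\in\Omega^{\leq N}$, a unit vector $u_r$ and a functional $u_r^*$ with $\langle u_r^*,u_r\rangle=1$;
\item for $r\in\Omega^{<N}$, vectors $x_t^r$ $(t\in2^{<\omega})$ and functionals $\psi_b^r$ $(b\in2^\omega)$ as in Theorem \ref{th: Stegall}, with $\eta=1/m$.
\end{itemize}
The vectors are taken in $R_\xi X$. The functionals are taken in the unit ball of $(R_\xi X)^*$ and then composed with $R_\xi$. So all these objects have norm at most $2$, and the functionals attached to one projection annihilate the vectors attached to the others.

Define an operator $U\colon X\to\ell_\infty(\Omega^N)$ by
$$(Ux)(s)\coloneqq\sum_{k=0}^N\langle u^*_{s\cut k},x\rangle+\sum_{k=0}^{N-1}\langle\psi^{s\cut k}_{s(k)},x\rangle,\qquad s=(s(0),\dots,s(N-1))\in\Omega^N.$$
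Write $[r]\coloneqq\{s\in\Omega^N\colon r\subseteq s\}$ and, if $|r|<N$, $[r,t]\coloneqq\{s\in[r]\colon t\subseteq s(|r|)\}$. Then
\begin{equation}\label{eq: U}
Uu_r=\bone_{[r]}\qquad\text{and}\qquad\|Ux^r_t-\bone_{[r,t]}\|\leq1/m.
\end{equation}
We claim that the equivalent norm
$$\nn{x}\coloneqq\max\Big\{\|Ux\|,\ \frac{\|x\|}{10N+1}\Big\}$$
is as required. Let $\{e_\gamma;\p_\gamma\}_{\gamma\in\Gamma}$ be any M-basis of $X$ and put $D\coloneqq\Span\{\p_\gamma\}_{\gamma\in\Gamma}$. For $r\in\Omega^{<N}$ and $b\in\Omega$, let $W(r,b)$ be the set of all vectors
\begin{equation}\label{eq: w}
w=x^r_{t_0}-\frac1m\sum_{i=1}^mx^r_{t_i},\qquad t_0\subseteq b,\quad t_1,\dots,t_m\text{ pairwise incomparable}.
\end{equation}

\begin{claim}\label{claim: null} For every $r\in\Omega^{<N}$ there is $b\in\Omega$ such that $0$ belongs to the $\sigma(X,D)$-closure of $W(r,b)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: null}]\renewcommand\qedsymbol{$\square$}
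There is a countable set $\Gamma_r\subseteq\Gamma$ such that $\p_\gamma$ annihilates every $x_t^r$ when $\gamma\notin\Gamma_r$. Let $\pi\colon X\to\R^{\Gamma_r}$ be the coordinate map. For $c\in\Omega$, choose a cluster point $p_c$ of the sequence $(\pi x^r_{c\cut j})_{j\in\omega}$ in the product topology. As $\R^{\Gamma_r}$ is second countable, there is $b\in\Omega$ such that each neighbourhood of $p_b$ contains $p_c$ for uncountably many $c$.

Let $O$ be an open, convex, symmetric neighbourhood of $0$ in $\R^{\Gamma_r}$. Take distinct $c_1,\dots,c_m$ with $p_{c_i}\in p_b+O$. Then take $t_0\subseteq b$ and $t_i\subseteq c_i$ such that $\pi x^r_{t_i}\in p_b+O$ for $0\leq i\leq m$, with $t_1,\dots,t_m$ long enough to be pairwise incomparable. The corresponding vector $w$ satisfies $\pi w\in2O$, and its coordinates outside $\Gamma_r$ vanish.
\end{proof}

Applying the claim $N$ times, we find $s\in\Omega^N$ such that $0$ is in the $\sigma(X,D)$-closure of $W(s\cut k,s(k))$ for every $k<N$. Therefore
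$$z\coloneqq u_\emptyset+2\sum_{k=1}^Nu_{s\cut k}$$
is in the $\sigma(X,D)$-closure of the set of vectors
$$y=z-2\sum_{k=0}^{N-1}w_k,\qquad w_k\in W(s\cut k,s(k)).$$

Let us estimate such a $y$. Since $\|w_k\|\leq4$, we have $\|y\|\leq10N+1$. In \eqref{eq: w} the sets $[r,t_1],\dots,[r,t_m]$ are disjoint, so \eqref{eq: U} gives $\|Uw-\bone_{[r,t_0]}\|\leq3/m$. Thus $Uw_k$ is within $3/m$ of $\bone_{E_k}$, for a set $E_k$ with $[s\cut(k+1)]\subseteq E_k\subseteq[s\cut k]$. Consequently, $Uy$ is within $6N/m$ of
$$1-2\sum_{k=0}^{N-1}\bone_{E_k\setminus[s\cut(k+1)]}.$$
The sets in this sum are pairwise disjoint, so $\nn{y}\leq1+\frac{6N}m$. However, $\nn{z}\geq(Uz)(s)=2N+1$. By \eqref{eq: test} and the choice of $m$, the M-basis is not $\lambda$-norming for $\nn{\cdot}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: renorm}]
(i) follows from Markushevich's theorem and from the definition of a shrinking M-basis.

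(ii) Let $X=S\oplus Z$, where $S$ is the separable summand, and fix any equivalent norm on $X$. The space $X$ is WCG, so Remark \ref{rmk: WLD projections} gives a norm-one projection $P$ onto a separable subspace $X_0\supseteq S$. The space $X/X_0$ is isomorphic to a quotient of $Z$, hence it is Asplund. For $y\in X_0$ we have $x=(x-y)-P(x-y)+Px$, and so
$$\tfrac13\|x\|\leq\max\{\|Px\|,\dist(x,X_0)\}\leq\|x\|.$$
Since $X_0$ embeds isometrically in $\ell_\infty$, condition (iii) of Theorem \ref{mth: WLD} holds with $\lambda=\frac13$ and $Y=\R\oplus_\infty X/X_0$.

To see that $\frac13$ is optimal, use Remark \ref{rmk: WLD projections} to choose recursively projections $(P_\xi)_{\xi<\omega_1}$ with separable ranges such that
\begin{equation}\label{eq: chain}
P_0=0,\qquad\|P_\xi\|\leq1,\qquad P_\xi P_\eta=P_\eta P_\xi=P_\eta\quad(\eta<\xi).
\end{equation}
We can arrange that $P_1X\supseteq S$ and, as $X$ is non-separable, that the ranges increase strictly. Proposition \ref{prop: steps} now applies to $R_\xi\coloneqq P_{\xi+1}-P_\xi$ and $N=1$.

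(iii) By Proposition \ref{prop: not WLD}, we may assume that $X$ is WLD. If a projection with separable range had an Asplund kernel, this kernel would be WLD and Asplund, so it would have a shrinking M-basis. Then $X$ would fall under (i) or (ii). Hence the kernel of every such projection contains a separable subspace with non-separable dual. In the construction \eqref{eq: chain} we can thus require that $P_{\xi+1}X$ contains such a subspace of $\ker P_\xi$. Then no $(P_{\xi+1}-P_\xi)X$ is Asplund, and Proposition \ref{prop: steps} applies for every $N$.
\end{proof}

\begin{corollary}\label{cor: RNP} Let $Z$ be a WLD space such that $Z/S$ is not Asplund for any closed separable subspace $S$. Then some $\ell_2$-sum of a sequence of renormings of $Z$ has no norming M-basis. In particular, there is a WCG space of density $\omega_1$ that has the Radon--Nikod\'ym property, does not contain $\ell_1$, and has no norming M-basis.
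\end{corollary}
\begin{proof} The space $Z$ falls under Theorem \ref{mth: renorm}(iii), so it has renormings $Z_n$ without $\frac1n$-norming M-bases. By Corollary \ref{cor: heredity}(i), their $\ell_2$-sum has no norming M-basis.

For the second part, recall that the James tree space $JT$ is a separable dual space that does not contain $\ell_1$ and has non-separable dual \cite{LS}. Let $Z$ be the $\ell_2$-sum of $\omega_1$ copies of $JT$. For separable $S$, the space $Z/S$ has $JT$ as a quotient, so the first part applies. Being WCG, having the Radon--Nikod\'ym property, and not containing $\ell_1$ are all preserved by renormings and $\ell_2$-sums.
\end{proof}

Azagra and Ferrera \cite{AF} proved that every non-empty closed convex subset of a separable Banach space is the set of minimisers of a $C^\infty$-smooth convex function. Our results determine how far the first-order version of their theorem extends among WLD spaces.

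\begin{corollary} Let $X$ be WLD. Every non-empty closed convex subset of $X$ is the set of minimisers of a Fr\'echet differentiable convex function if and only if $X$ is separable or Asplund.
\end{corollary}
\begin{proof} The separable case is \cite{AF}. A WLD Asplund space has a shrinking M-basis, hence an equivalent norm with LUR dual, and Fact \ref{fact: distance} applies. If $X$ is neither separable nor Asplund, Theorem \ref{mth: renorm} gives an equivalent norm with no $1$-norming M-basis. By Theorem \ref{mth: WLD}, its unit ball is not the set of minimisers of such a function.
\end{proof}

\section{The norming constant of a compact tree}\label{sec: trees}
In this last section we prove Theorem \ref{mth: trees} and compute the index of the dyadic trees. We follow the conventions of \cite[Section 5]{RS}. A \emph{compact tree} is a tree $T$ with a least element $0_T$ in which every chain has a supremum. A \emph{limit node} is a node whose height is a non-zero limit ordinal, and $I(T)$ is the set of all other nodes. Put $V_t\coloneqq\{s\in T\colon s\geq t\}$. The \emph{coarse wedge topology} is generated by the sets $V_t$, $t\in I(T)$, and their complements; it is compact and Hausdorff. By the Stone--Weierstrass theorem, the functions
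$$e_t\coloneqq\bone_{V_t}\qquad(t\in I(T))$$
generate $C(T)$.

\begin{definition}\label{def: index} Let $\Lambda(T)$ be the set of limit nodes that are not maximal in $T$. A set $G\subseteq\Lambda(T)$ is \emph{negligible} if there is a map $r\colon G\to T$ with countable fibres such that $r(v)<v$ for all $v\in G$. We let $n(T)$ be the least integer $n\geq0$ for which there is a negligible set $G$ such that every chain in $\Lambda(T)\setminus G$ has at most $n$ elements. If there is no such integer, $n(T)\coloneqq\infty$.
\end{definition}

Suppose that $\htte(T)\leq\omega_1$. Then every chain is countable, since it has a supremum. So each limit node $v$ is the supremum of an increasing sequence $(t_j)$ in $I(T)$, and for any such sequence
\begin{equation}\label{eq: limit node}
t_j\to v\qquad\text{and}\qquad V_v=\bigcap_jV_{t_j}.
\end{equation}
In particular, $I(T)$ is dense in $T$.

\begin{lemma}\label{lem: measures} Let $\htte(T)\leq\omega_1$. For every Radon measure $\mu$ on $T$, the set $\{t\in T\colon\mu(V_t)\neq0\}$ is countable. In particular, $C(T)$ is WLD.
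\end{lemma}
\begin{proof} Fix $\e>0$ and consider the downward closed set $T_\e\coloneqq\{t\colon|\mu|(V_t)>\e\}$. From $k$ distinct maximal chains of $T_\e$ we can select $k$ pairwise incomparable nodes. The corresponding sets $V_t$ are disjoint, so $k\e\leq\|\mu\|$. Hence $T_\e$ is a finite union of chains, and it is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: trees}]
Suppose first that $T$ has a node of height $\omega_1$, and identify the set of its predecessors with $\omega_1$. By the pressing-down lemma, a negligible set meets this chain in a non-stationary set. So $n(T)=\infty$, and the conclusion is \cite[Theorem B]{RS}. From now on, let $\htte(T)\leq\omega_1$.

\begin{claim}\label{claim: upper} If $C(T)$ has a $\lambda$-norming M-basis, then $\lambda(2n(T)+1)\leq1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: upper}]\renewcommand\qedsymbol{$\square$}
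Let $\{\mu_\gamma\}_{\gamma\in\Gamma}$ be the functionals of the M-basis and put
$$G\coloneqq\{v\in\Lambda(T)\colon\mu_\gamma(V_v)\neq0\text{ for some }\gamma\in\Gamma\}.$$
For $v\in G$ choose such a $\gamma$ and, by \eqref{eq: limit node}, a node $r(v)<v$ in $I(T)$ with $\langle\mu_\gamma,e_{r(v)}\rangle\neq0$. For a fixed $t$, only countably many $\mu_\gamma$ are non-zero at $e_t$. By Lemma \ref{lem: measures}, each of them is non-zero on only countably many sets $V_v$. So $r$ has countable fibres and $G$ is negligible.

Let $v_1<\dots<v_n$ be a chain in $\Lambda(T)\setminus G$. Choose an immediate successor $s_k$ of each $v_k$, with $s_k<v_{k+1}$ for $k<n$, and put $s_0\coloneqq0_T$. For each $k$, let $(t_{k,j})_j$ be a sequence in $I(T)$ that lies above $s_{k-1}$ and increases to $v_k$. For fixed $j$, the sets $V_{t_{k,j}}\setminus V_{s_k}$ $(1\leq k\leq n)$ are pairwise disjoint. Hence
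$$y_j\coloneqq1-2\sum_{k=1}^n(e_{t_{k,j}}-e_{s_k})$$
has norm one. As $v_k\notin G$, \eqref{eq: limit node} gives $\lim_j\langle\mu_\gamma,e_{t_{k,j}}\rangle=0$ for every $\gamma$. So $(y_j)$ converges, against every $\mu_\gamma$, to the function $1+2\sum_{k=1}^ne_{s_k}$, whose norm is $2n+1$. By \eqref{eq: test}, $\lambda(2n+1)\leq1$.
\end{proof}

\begin{claim}\label{claim: lower} If $n\coloneqq n(T)$ is finite, then $C(T)$ has a $\frac1{2n+1}$-norming M-basis.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim: lower}]\renewcommand\qedsymbol{$\square$}
Let $G$ and $r$ witness that $n(T)=n$. Extend $r$ to the set $H\coloneqq G\cup(I(T)\setminus\{0_T\})$ by sending each successor node to its immediate predecessor. Let $D$ be the closed linear span of the measures
\begin{equation}\label{eq: measures}
\delta_{0_T}\qquad\text{and}\qquad\delta_t-\delta_{r(t)}\quad(t\in H).
\end{equation}
Fix $s\in I(T)$. The measure $\delta_t-\delta_{r(t)}$ is non-zero at $e_s$ only if $r(t)<s\leq t$. For a successor node $t$ this forces $t=s$. It also holds for only countably many $t\in G$, because $s$ has countably many predecessors and $r\cut_G$ has countable fibres. As the functions $e_s$ generate $C(T)$, every $g\in C(T)$ is annihilated by all but countably many of the measures \eqref{eq: measures}. So $D$ has a generator over $C(T)$, by Lemma \ref{lem: sources}(a).

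Next, let $g\in C(T)$ satisfy $\|g\|_D\leq1$. For $t\in I(T)$, let $m(t)\leq n$ be the number of elements of $\Lambda(T)\setminus G$ below $t$. We show that $|g(t)|\leq2m(t)+1$, by induction on $m(t)$. Starting from $t$, apply $r$ as long as the current node is in $H$. After finitely many steps we reach a node $v\notin H$, and $\delta_t-\delta_v\in D$. If $v=0_T$, then $\delta_t\in D$ and $|g(t)|\leq1$. Otherwise, $v\in\Lambda(T)\setminus G$ and $v<t$. By \eqref{eq: limit node}, $v$ is then a limit of nodes $t_j\in I(T)$ with $m(t_j)<m(t)$, so
$$|g(t)|\leq|g(t)-g(v)|+\lim_j|g(t_j)|\leq2+(2m(t)-1).$$
This completes the induction. Since $I(T)$ is dense, $\|g\|\leq2n+1$, and $D$ is $\frac1{2n+1}$-norming.

Finally, $C(T)$ has a generator over $D$, by Lemmas \ref{lem: measures} and \ref{lem: sources}(a). The claim follows from Theorem \ref{th: pair}.
\end{proof}

The two claims prove the equivalence. If $n(T)=\infty$, the WLD space $C(T)$ has no norming M-basis. By Corollary \ref{cor: heredity}(i), it is then not isomorphic to a subspace of a space that has one.
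\end{proof}

\begin{example}\label{ex: dyadic} For a countable ordinal $\beta$, let $T_\beta$ be the compact tree of all $\{0,1\}$-valued sequences of length at most $\beta$. The functions $e_t$ on any one level have disjoint supports, so together with $0$ they form a weakly compact set. There are countably many levels, hence $C(T_\beta)$ is WCG.

Let $G$ be negligible, as witnessed by $r$, and let $s$ be a node of length $\omega\cdot k$, where $\omega\cdot(k+1)<\beta$. Then $s$ has continuum many extensions of length $\omega\cdot(k+1)$, and they all belong to $\Lambda(T_\beta)$. Altogether these extensions have only countably many predecessors. As $r$ has countable fibres, one of them lies outside $G$. Starting from the root and repeating this step, we obtain
$$n(T_{\omega\cdot n+1})=n\quad(n\in\omega)\qquad\text{and}\qquad n(T_{\omega^2})=\infty.$$
Thus the best norming constant of an M-basis of $C(T_{\omega\cdot n+1})$ is exactly $\frac1{2n+1}$, while $C(T_{\omega^2})$ embeds in no Banach space with a norming M-basis. This answers \cite[Problem 5.16]{RS} in the negative. The absence of a norming M-basis in $C(T_{\omega^2})$ only uses Lemma \ref{lem: measures} and Claim \ref{claim: upper}, so we also obtain a short proof of H\'ajek's theorem \cite{Hajek} that a WCG space of continuous functions need not have a norming M-basis.
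\end{example}

\end{document}
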